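\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Gt}{\tilde{G}}
\newcommand{\mut}{\tilde{\mu}}
\newcommand{\rb}{\bar{r}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumpt}{Assumption}[section]

\begin{document}

\title{\bf Time Reversal of $\Lambda$-Wright-Fisher Processes\\
and the Structured Coalescent with Multiple Mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the time reversal of the $\Lambda$-Wright-Fisher process with any number
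of alleles, recurrent mutation and frequency-dependent selection. The process may have
infinitely many jumps, of unbounded variation, and $\Lambda$ may be singular. We assume
a logarithmic moment of $\Lambda$ at $1$ and mutation rates larger than
$\Lambda(\{0\})/2$. The reversed process is shown to be a jump-diffusion, and to be the
only solution of its martingale problem whose marginals are dominated by those of the
forward process. This yields the structured coalescent with multiple mergers, which we
obtain as the limit of the genealogies of finite populations. The proof rests on an
entropy inequality for finite samples. The same inequality shows that transition
densities exist whenever the $\Lambda$-coalescent comes down from infinity.
\end{abstract}

\section{Introduction}

Under selection the genealogy of a sample is not a Markov process, because the fate of
a lineage depends on the competitors it meets. The structured coalescent of Kaplan,
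Darden and Hudson \cite{KDH} restores the Markov property. It follows, backwards in
time, both the types of the ancestral lineages and the allele frequencies in the whole
population. Barton, Etheridge and Sturm \cite{BES} made this rigorous for the
Wright-Fisher diffusion with two alleles. There the backward frequency process comes for
free, since a stationary one-dimensional diffusion is reversible.

This convenience is lost when a single individual can give rise to a positive fraction
of the population, as happens with sweepstakes reproduction \cite{EW}, recurrent sweeps
at linked loci \cite{DS} or bottlenecks. The neutral genealogy is then a
$\Lambda$-coalescent \cite{DK,Pi,Sa}. Selection in such populations has mainly been
studied through branching dual processes \cite{EGT,BLW,Hu}. A structured coalescent
requires the time reversal of a frequency process with jumps. Hutzenthaler and Taylor
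\cite{HT} posed this problem and solved it for two alleles when the jumps occur at a
finite rate and replace the entire population. Their argument uses the ordinary
differential equation for the stationary density and the local time of a one-dimensional
diffusion. Neither tool is available for Beta-coalescents, for partial replacements of a
fixed size, or for more than two alleles. These are the cases treated here.

Let $K\geq2$ be the number of alleles and put $d:=K-1$. Let $\Delta\subset\R^K$ be the
simplex of probability vectors, with vertices $e_1,\dots,e_K$ and relative interior
$\Delta^\circ$. If the offspring of a type $i$ individual replace a fraction $r$ of the
population, then the frequencies move from $x$ to
\[
  J_{r,i}x:=x+r(e_i-x).
\]
Let $\Lambda$ be a finite measure on $[0,1)$. Put $c:=\Lambda(\{0\})$ and
$\nu(dr):=r^{-2}\Lambda(dr)$ on $(0,1)$. The $\Lambda$-Wright-Fisher process $X(\cdot)$
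\cite{BLG,GS} has generator
\begin{equation}\label{eq:G}
  Gf(x)=b(x)\cdot\nabla f(x)+\frac c2\sum_i x_iD_i^{(2)}f(x)
   +\int\sum_i x_i\bigl[f(J_{r,i}x)-f(x)\bigr]\,\nu(dr),\qquad f\in C^2(\Delta).
\end{equation}
Here $D_if(x):=(e_i-x)\cdot\nabla f(x)$ and
$D_i^{(2)}f(x):=(e_i-x)\cdot\nabla^2f(x)(e_i-x)$. The drift
\[
  b(x):=\sum_{i\neq j}x_iq_{ij}(e_j-e_i)+\sum_i x_is_i(x)(e_i-x)
\]
accounts for mutation from $i$ to $j$ at rate $q_{ij}$ and for the fitness $s_i(x)$ of
type $i$.

It is easy to guess the backward dynamics. Suppose that $X(\cdot)$ is stationary with a
smooth positive density $p$, and put $h(x):=p(x)\,x_1\cdots x_K$. Balancing the
probability flux across each jump suggests that the reversed process jumps from $x$ to
$J_{r,i}^{-1}x$, away from the vertex $e_i$, at rate
\begin{equation}\label{eq:guess}
  x_i\,\1_{\{x_i>r\}}\,\frac{h(J_{r,i}^{-1}x)}{h(x)}\,\nu(dr).
\end{equation}

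Three things stand between this guess and a theorem. First, the density is not known to
exist. Its existence is an assumption in work on inference \cite{KJS}, and if $c=0$ and
$\Lambda$ is purely atomic, then the generator has no evident smoothing effect.
Secondly, if $\int r\,\nu(dr)=\infty$, then the small jumps in \eqref{eq:guess} can be
summed only because the contributions of the $K$ types nearly cancel. This needs
quantitative regularity of $h$. Thirdly, the rates \eqref{eq:guess} are merely
measurable and are unbounded, so they might fail to determine a process.

We overcome the first two obstacles by studying a sample of $n$ individuals. A neutral
reproduction event turns this sample into a smaller sample in which one individual is
repeated. The entropy balance of the sample therefore contains two dissipation terms,
both of the right sign. One controls the reversed jump rates. The other is the generator
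of the block counting process of the $\Lambda$-coalescent, acting on the sample size,
and it produces densities. For the third obstacle we mollify the reversed equation. Our
bound on the resulting error is not small at every scale, but for every $\Lambda$ there
is a sequence of scales at which the smallest jumps dissipate enough to absorb it.

\section{Main results}\label{sec:main}

The following conditions are in force throughout.

\begin{assumpt}\label{ass}
The finite measure $\Lambda$ on $[0,1)$ satisfies
$\int\log\frac1{1-r}\,\Lambda(dr)<\infty$. The functions $s_i\colon\Delta\to[0,\infty)$
are Lipschitz continuous, and $2q_{ij}>c$ for all $i\neq j$.
\end{assumpt}

If $c=0$, the last condition only asks for positive mutation rates. In particular, every
Beta measure and every point mass in $(0,1)$ is covered, with arbitrary positive
mutation rates and arbitrarily strong selection. Lemma~\ref{l:forward} shows that the
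martingale problem for $G$ is well posed. We fix $T>0$, write $\mu_t$ for the law of
$X(t)$, and set
\[
  \Xt(t):=X\bigl((T-t)-\bigr),\qquad \mut_t:=\mu_{T-t},\qquad 0\leq t\leq T,
\]
where $X(0-):=X(0)$. Derivatives are taken within the affine hull of $\Delta$, so
gradients lie in $V:=\{z\in\R^K\colon\sum_iz_i=0\}$. We denote by $H(\mu)$ the relative
entropy of $\mu$ with respect to the uniform distribution on $\Delta$.

The coefficients of the reversed process can be defined without a density. For a
probability measure $\mu$ on $\Delta^\circ$ put $\mu^i(dx):=x_i\,\mu(dx)$. Let
$\varrho_i(r,\cdot)\in L^1(\mu^i)$ and $a_i\in L^2(\mu^i)$, if they exist, be the
functions satisfying
\begin{equation}\label{eq:rho}
  \int f(J_{r,i}x)\,\mu^i(dx)=\int f(x)\varrho_i(r,x)\,\mu^i(dx),\qquad
  \int D_if\,d\mu^i=\int fa_i\,d\mu^i
\end{equation}
for all $f\in C^1(\Delta)$. We take $\varrho_i(r,x)=0$ for $x_i\leq r$. The functions
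$a_i$ are needed only when $c>0$. Define
\begin{equation}\label{eq:I}
  \cK_r(\mu):=\sum_i\int\varrho_i(r,\cdot)\log\varrho_i(r,\cdot)\,d\mu^i,\qquad
  \cI(\mu):=\int\cK_r(\mu)\,\nu(dr)+\frac c2\sum_i\int a_i^2\,d\mu^i,
\end{equation}
where a term is infinite if the function in it does not exist. We also put
$\cI(\mu):=\infty$ if $\mu$ charges the boundary. If $\cI(\mu)<\infty$, let
\begin{equation}\label{eq:Gt}
\begin{split}
  \Gt^\mu f(x):={}&-b(x)\cdot\nabla f(x)
   +c\sum_ix_i\Bigl(\tfrac12D_i^{(2)}f(x)-a_i(x)D_if(x)\Bigr)\\
   &+\int\sum_ix_i\varrho_i(r,x)\bigl[f(J_{r,i}^{-1}x)-f(x)\bigr]\,\nu(dr).
\end{split}
\end{equation}
By Lemma~\ref{l:duality} the integral converges absolutely $\mu$-a.e., without any
compensator, and $\Gt^\mu f\in L^1(\mu)$. If $\mu$ has a density $p$ and
$h:=p\,x_1\cdots x_K$, then a change of variables shows that
$x_i\varrho_i(r,x)\nu(dr)$ is the rate \eqref{eq:guess}. Where $h$ is smooth and
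positive, $a_i=-D_i\log h$. We write $\Gt_t:=\Gt^{\mut_t}$, with jointly measurable
versions of the coefficients, and put $\Gt_t:=0$ if $\cI(\mut_t)=\infty$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold. Suppose that $\mu_0$ is any stationary distribution, or
that $H(\mu_0)<\infty$.
\begin{enumerate}
\item[(a)] We have $\int_0^T\cI(\mu_t)\,dt<\infty$.
\item[(b)] For every $f\in C^2(\Delta)$, the process
  $f(\Xt(t))-\int_0^t\Gt_sf(\Xt(s))\,ds$, $t\leq T$, is a martingale. In particular,
  $\Xt(\cdot)$ is a semimartingale.
\item[(c)] Let $Y(\cdot)$ be a c\`adl\`ag solution of this martingale problem. Suppose
  that the law of $Y(t)$ is at most $C\mut_t$ for some constant $C$ and all $t\leq T$,
  and let $u$ be the density of $Y(0)$ with respect to $\mut_0$. Then $Y(\cdot)$ has
  the law of $\Xt(\cdot)$ under $u(\Xt(0))\,d\P$. In particular, $Y(\cdot)$ has the law
  of $\Xt(\cdot)$ if $Y(0)$ has law $\mut_0$.
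\item[(d)] If $\mu_0=\pi$ is stationary, then the closure of $(\Gt^\pi,C^2(\Delta))$ in
  $L^1(\pi)$ is the generator of the reversed process.
\end{enumerate}
\end{thm}

The second theorem provides densities, and with them the explicit form
\eqref{eq:guess} of the jump rates.

\begin{thm}\label{thm:density}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(a)] If $H(\mu_0)<\infty$, then $H(\mu_t)<\infty$ for all $t$.
\item[(b)] If the $\Lambda$-coalescent comes down from infinity, then $H(\mu_t)<\infty$
  for all $t>0$ and every initial distribution. Thus all transition probabilities and
  all stationary distributions have densities.
\item[(c)] If $\Lambda$ has a non-zero absolutely continuous part, then every stationary
  distribution has a density.
\end{enumerate}
\end{thm}

In case (b), Theorem~\ref{thm:main} therefore describes the reversal on $[t_0,T]$, for
any $t_0>0$, whatever the initial distribution.

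We now turn to genealogies. In the $\Lambda$-Moran model with $n$ individuals, each set
of $k\geq2$ individuals takes part in a reproduction event at rate
$\lambda_{n,k}:=\int r^{k-2}(1-r)^{n-k}\Lambda(dr)$. A uniformly chosen member of the
set replaces the others by its offspring. Each individual of type $i$ mutates to type
$j$ at rate $q_{ij}$. It also has, at rate $s_i(x)$, one offspring which replaces a
uniformly chosen individual, where $x$ is the current frequency vector. Let $X^n(\cdot)$
be the frequency process and $\Xt^n(\cdot)$ its reversal. Sample $\ell$ individuals at
time $T$. Let $\Pi^n(t)$ be the partition of the sample according to the ancestors at
time $(T-t)-$, each block carrying the type of its ancestor.

The \emph{structured $\Lambda$-coalescent} is the following Markov process $(\Xt,\Pi)$.
Its first component is the process characterized in Theorem~\ref{thm:main}. Given
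$\Xt(\cdot)$, the typed partition $\Pi(\cdot)$ starts from $\ell$ singletons with
independent types of law $\Xt(0)$ and makes three kinds of transitions.
\begin{enumerate}
\item[(i)] Each pair of blocks of type $i$ merges at rate $c/\Xt_i(t)$.
\item[(ii)] Each block of type $j$ changes to type $i$ at rate
  $q_{ij}\Xt_i(t)/\Xt_j(t)$.
\item[(iii)] When $\Xt(\cdot)$ jumps from $x$ to $J_{r,i}^{-1}x$, each block of type $i$
  is marked independently with probability $r/x_i$, and the marked blocks merge.
\end{enumerate}

\begin{thm}\label{thm:coalescent}
In the setting of Theorem~\ref{thm:main}, suppose that $X^n(0)$ converges in
distribution to $X(0)$. Then, for all $t_1,\dots,t_k\in[0,T]$,
\[
  \bigl(\Xt^n(\cdot),\Pi^n(t_1),\dots,\Pi^n(t_k)\bigr)\Longrightarrow
  \bigl(\Xt(\cdot),\Pi(t_1),\dots,\Pi(t_k)\bigr)\qquad\text{as }n\to\infty,
\]
with the Skorokhod topology on the first component.
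\end{thm}

For example, let $c=0$ and suppose that $m$ lineages have type $i$ when the frequencies
are $x$. By (iii) and \eqref{eq:Gt}, a given set of $k\geq2$ of them merges at rate
\[
  x_i\int\Bigl(\frac r{x_i}\Bigr)^k\Bigl(1-\frac r{x_i}\Bigr)^{m-k}
  \varrho_i(r,x)\,\nu(dr).
\]
Unlike the classical rate in (i), this depends on selection and mutation through
$\varrho_i$.

\begin{rem}
Assumption~\ref{ass} leaves out two cases that occur in \cite{HT}, so our results do
not contain theirs. One is an atom of $\Lambda$ at $1$, for which the reversed jumps
have no rate with respect to time. The other is a diffusive part that can reach the
boundary. The condition $2q_{ij}>c$ cannot be dropped from Theorem~\ref{thm:main}(a).
Indeed, for the stationary neutral diffusion with $K=2$ one has
$h\propto x_1^{2q_{21}/c}x_2^{2q_{12}/c}$, and $\cI(\pi)$ is finite exactly when both
exponents exceed $1$.
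\end{rem}

Time reversal formulas for diffusions go back to F\"ollmer \cite{Fo} and Haussmann and
Pardoux \cite{HP}. Piecewise deterministic processes are reversed in \cite{LP}. The
closest general result is that of Conforti and L\'eonard \cite{CL}, who identify the
reversed jump kernel by a flux equation and allow unbounded variation. They reach
singular kernels through a finite entropy condition relative to a reference process, and
no suitable reference process is at hand here. Lemma~\ref{l:duality} is an integration
by parts formula of the kind used in \cite{CCGL,CL}. We also borrow the following ideas.
The sampling consistency in Lemma~\ref{l:forward}(a) underlies the lookdown construction
\cite{DK}. Measuring a stationary law by its relative entropy under the random maps of
the dynamics is familiar from stochastic flows \cite{Ba}. Uniqueness by mollification is
due to DiPerna and Lions \cite{DL}, and martingale problems with dominated marginals
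were studied by Figalli \cite{Fi}. To our knowledge, the entropy inequality of
Lemma~\ref{l:entropy} and the choice of scales in Section~\ref{sec:unique} are new.

Section~\ref{sec:forward} collects facts about the forward process.
Section~\ref{sec:entropy} proves the entropy inequality and Theorem~\ref{thm:density}.
Section~\ref{sec:generator} shows that $\Xt(\cdot)$ solves the martingale problem, and
Section~\ref{sec:unique} proves uniqueness and completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:coalescent} is proved in
Section~\ref{sec:coalescent}. The letter $C$ denotes finite constants that may change
from line to line.

\section{The forward process}\label{sec:forward}

We first relate $G$ to the Moran model by sampling. Let $\Delta_n$ be the set of vectors
of $K$ non-negative integers with sum $n$. Under $\P_x$, let $N^n\in\Delta_n$ be the
type counts among the first $n$ terms of an i.i.d.\ sequence with law $x$. For a
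function $F$ on $\Delta_n$ put $B_nF(x):=\E_xF(N^n)$. A function $g$ on $\Delta$ is
identified with $N\mapsto g(N/n)$ when needed. With $\beta_{ij}(x):=q_{ij}+x_js_j(x)$ we
have $b(x)=\sum_{i\neq j}x_i\beta_{ij}(x)(e_j-e_i)$. The counts in the Moran model have
generator
\[
  G_nF(N)=G_n^0F(N)+\sum_{i\neq j}N_i\beta_{ij}(N/n)\bigl[F(N+e_j-e_i)-F(N)\bigr],
\]
where $G_n^0$ describes the neutral reproduction events. Put $G^0:=G-b\cdot\nabla$.

\begin{lem}\label{l:forward}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(a)] We have $G^0B_n=B_nG_n^0$.
\item[(b)] Let $g$ be Lipschitz continuous and put $g_t^n:=B_ne^{tG_n}g$. Then
  $g_0^n\to g$ uniformly, and $\partial_tg^n_t-Gg^n_t\to0$ uniformly on
  $[0,T]\times\Delta$.
\item[(c)] The martingale problem for $G$ is well posed. Its solution has a Feller
  semigroup $(P_t)$, and $g_t^n\to P_tg$ uniformly on $[0,T]\times\Delta$. If
  $X^n(0)\Rightarrow X(0)$, then $X^n(\cdot)\Rightarrow X(\cdot)$.
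\end{enumerate}
\end{lem}
\begin{proof}
Take an $n$-sample from $x$ and mark each member with probability $r$. Give all marked
members the type of one of them, chosen uniformly. The result is distributed as an
$n$-sample from $J_{r,I}x$, where $I$ has law $x$. Nothing changes unless at least two
members are marked. Integrating against $\nu$ gives (a) for the jump part. Dividing by
$r^2$ and letting $r\to0$ gives it for the diffusive part.

The counts of the Moran model have the same law if, apart from neutral events, each
individual of type $i$ turns into type $j$ at rate $\beta_{ij}$. Couple two such
populations by using the same neutral events, and by coupling these type changes
maximally at each individual where the types agree. Neutral events preserve the expected
number of disagreements. Since the $\beta_{ij}$ are Lipschitz, new disagreements appear
at a total rate of at most $C$ times their present number. Hence $F:=e^{tG_n}g$
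satisfies $|F(N+e_j-e_i)-F(N)|\leq C/n$ for $t\leq T$. Differentiating the multinomial
probabilities gives
\begin{equation}\label{eq:drift}
  b\cdot\nabla B_nF(x)=n\sum_jb_j(x)\,\E_xF(N^{n-1}+e_j)
  =\sum_{i\neq j}\beta_{ij}(x)\,\E_x\bigl[N^n_i\bigl(F(N^n+e_j-e_i)-F(N^n)\bigr)\bigr].
\end{equation}
Together with (a) this shows that
$|GB_nF-B_nG_nF|\leq C\,\E_x|N^n/n-x|\leq Cn^{-1/2}$. This proves (b).

The operator $G$ satisfies the positive maximum principle and $G1=0$, so solutions exist
\cite[Theorem 4.5.4]{EK}. For any solution, (b) shows that
$\E[g(X(t))\mid\mathcal F_s]-g^n_{t-s}(X(s))$ tends to $0$ uniformly. This gives
uniqueness, the Markov and Feller properties, and $g^n_t\to P_tg$. Since also
$|B_nF(N/n)-F(N)|\leq Cn^{-1/2}$, the semigroups $e^{tG_n}$ converge to $P_t$. The last
claim follows from \cite[Theorem 4.2.11]{EK}.
\end{proof}

Next we show that mutation keeps the process away from the boundary. Put
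$\underline x:=\min_ix_i$ and
\[
  M(\mu):=\sum_i\int x_i^{-1}\,\mu(dx).
\]

\begin{lem}\label{l:boundary}
Let Assumption~\ref{ass} hold. If
\begin{equation}\label{eq:logmoment}
  \int\log(1/\underline x)\,\mu_0(dx)<\infty,
\end{equation}
then $\int_0^TM(\mu_t)\,dt<\infty$ and $\inf_{t\leq T}\underline X(t)>0$ almost surely.
For every initial distribution and every $t>0$, the law $\mu_t$ satisfies
\eqref{eq:logmoment}. So does every stationary distribution, and every law $\mu$ with
$H(\mu)<\infty$.
\end{lem}
\begin{proof}
Fix $i$ and $\delta\in(0,1)$, and put $y:=x_i+\delta$ and $\chi(z):=z-\log(1+z)$. For
$f=\log y$, the integrand in \eqref{eq:G} equals
\[
  -x_i\,\chi\bigl(r(1-x_i)/y\bigr)-(1-x_i)\,\chi(-rx_i/y)
  \geq-\frac{r^2}{y}\min\Bigl(\frac12,\frac yr\Bigr)-\chi(-r).
\]
Here we used $\chi(z)\leq\min(z^2/2,z)$ for $z\geq0$. By Assumption~\ref{ass} the
function $\chi(-r)$ is $\nu$-integrable. Moreover
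$b_i(x)\geq\min_{j\neq i}q_{ji}-Cx_i$, and $\int\min(\frac12,\frac yr)\Lambda(dr)\to c/2$
as $y\to0$. So there are $\kappa,C>0$, independent of $\delta$, such that
\begin{equation}\label{eq:lyapunov}
  G\log(x_i+\delta)\geq\frac{\kappa}{x_i+\delta}-C.
\end{equation}
Taking expectations, integrating over $[0,T]$ and letting $\delta\to0$ proves the first
claim. The second follows from the maximal inequality for the non-negative
supermartingale $\log\frac2{X_i(t)+\delta}+C(T-t)$.

For any initial distribution, \eqref{eq:lyapunov} and Jensen's inequality show that
$z(t):=\exp\E\log(X_i(t)+\delta)$ satisfies $z'\geq\kappa-Cz$. Hence
$z(t)\geq\kappa(1-e^{-Ct})/C$ for all $\delta$. This proves \eqref{eq:logmoment} for
$\mu_t$, and so for stationary distributions. If $H(\mu)<\infty$, then
\eqref{eq:logmoment} follows from the variational formula for relative entropy, because
$x_i^{-1/2}$ is Lebesgue integrable on $\Delta$.
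\end{proof}

\section{The entropy of a sample}\label{sec:entropy}

This section contains the basic estimate. Let $\mu$ be a probability measure on
$\Delta^\circ$ and let $\xi$ have law $\mu$. Given $\xi$, draw an i.i.d.\ sequence of
types with law $\xi$. Let $N^n$ be the counts among its first $n$ terms and let $I$ be
its first term. Put $p_n(N):=\P(N^n=N)>0$ and
\[
  H_n(\mu):=\E\log p_n(N^n)+\log|\Delta_n|,\qquad |\Delta_n|=\binom{n+d}d.
\]
This is the relative entropy of $p_n$ with respect to the uniform law on $\Delta_n$,
which is the law of $N^n$ when $\xi$ is uniform. Relative entropy decreases under Markov
kernels and is jointly lower semicontinuous under weak convergence. Therefore
\begin{equation}\label{eq:Hn}
  0\leq H_n(\mu)\leq d\log(n+1)\qquad\text{and}\qquad H_n(\mu)\uparrow H(\mu).
\end{equation}
For $1\leq m<n$, let $\cK_{n,m}(\mu)$ be the relative entropy of the law of
$(I,N^m+(n-m)e_I)$ with respect to the law of $(I,N^n)$. Finally put
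$\gamma_{n,m}:=\binom nk\lambda_{n,k}$, where $k=n-m+1$. This is the rate at which the
number of blocks in the $\Lambda$-coalescent jumps from $n$ to $m$. For any function
$\phi$,
\begin{equation}\label{eq:pairs}
  \sum_{k=2}^n\binom nk\lambda_{n,k}\,\frac{k(k-1)}{n(n-1)}\,\phi(k)
  =\int\E\,\phi\bigl(2+\mathrm{Bin}(n-2,r)\bigr)\,\Lambda(dr).
\end{equation}
We will also use the elementary bounds, for $Y$ with law $\mathrm{Bin}(m,x)$,
\begin{equation}\label{eq:binomial}
  \E\frac1{Y+1}\leq\frac1{(m+1)x},\qquad \E\frac1{(Y+1)^2}\leq\frac2{(m+1)^2x^2}.
\end{equation}

\begin{lem}\label{l:entropy}
Let Assumption~\ref{ass} and \eqref{eq:logmoment} hold. There is a constant $C$,
independent of $n$, $t$ and $\mu_0$, such that
\begin{equation}\label{eq:entropy}
  \frac d{dt}H_n(\mu_t)+\sum_{m=1}^{n-1}\gamma_{n,m}
  \Bigl[\cK_{n,m}(\mu_t)+H_n(\mu_t)-H_m(\mu_t)\Bigr]\leq C\,M(\mu_t).
\end{equation}
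\end{lem}
\begin{proof}
Write $\mu=\mu_t$ and $F:=\log p_n$. Each $p_n(N)$ is the integral of a polynomial
against $\mu_t$, and these numbers sum to $1$. Hence
$\frac d{dt}H_n(\mu_t)=\int GB_nF\,d\mu$. We treat $G^0$ and the drift in turn.

\emph{Neutral events.} In an event with $k=n-m+1$ participants, the parent and the
non-participants together form an $m$-sample. By Lemma~\ref{l:forward}(a),
\[
  \int G^0B_nF\,d\mu=\sum_m\gamma_{n,m}\Bigl[\E F\bigl(N^m+(n-m)e_I\bigr)-\E F(N^n)\Bigr].
\]
Put $\alpha:=(n-m)/m$ and $y:=N^m/m$. We have $\P(I=i,N^m=N)=p_m(N)N_i/m$, and likewise
with $n$ in place of $m$. Therefore
\[
  \cK_{n,m}=\E\log p_m(N^m)-\E F\bigl(N^m+(n-m)e_I\bigr)
   +\log(1+\alpha)-\E\sum_iy_i\log(1+\alpha/y_i),
\]
where terms with $y_i=0$ vanish. Since $|\Delta_n|/|\Delta_m|\leq(1+\alpha)^d$, we obtain
\[
  \E F\bigl(N^m+(n-m)e_I\bigr)-\E F(N^n)\leq-\cK_{n,m}-H_n+H_m+\epsilon_{n,m},
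\]
with $\epsilon_{n,m}:=K\log(1+\alpha)-\E\sum_iy_i\log(1+\alpha/y_i)$.

Suppose that $m\geq n/2$. Using $z/(1+z)\leq\log(1+z)\leq z$, then $\alpha\geq1/m$, and
then \eqref{eq:binomial}, we get
\[
  \epsilon_{n,m}\leq\sum_i\E\frac{\alpha^2}{y_i+\alpha}
  \leq\alpha^2\sum_i\E\frac m{N^m_i+1}\leq\alpha^2M(\mu)
  \leq4\,\frac{k(k-1)}{n(n-1)}\,M(\mu).
\]
If $m<n/2$, then $k(k-1)\geq n(n-1)/4$ and $\epsilon_{n,m}\leq K\log(n/m)$. On the
right-hand side of \eqref{eq:pairs}, the variable $m=n-k+1$ is distributed as
$1+\mathrm{Bin}(n-2,1-r)$. By \eqref{eq:binomial} and Jensen's inequality,
$\E\log(n/m)\leq\log\frac2{1-r}$. Since $M(\mu)\geq1$, we conclude that
\[
  \sum_m\gamma_{n,m}\epsilon_{n,m}\leq
  4\Lambda([0,1))M(\mu)+4K\int\log\frac2{1-r}\,\Lambda(dr)\leq CM(\mu).
\]

\emph{Drift.} Now put $w_j:=\E[\xi_j\mid N^{n-1}]$ and $y_j:=(N_j^{n-1}+1)/(n+d)$. Both
$w$ and $y$ lie in $\Delta$, and
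\[
  p_n(N^{n-1}+e_j)=\frac n{n+d}\,p_{n-1}(N^{n-1})\,\frac{w_j}{y_j}.
\]
As $\sum_jb_j=0$, the first equality in \eqref{eq:drift} gives
$\int b\cdot\nabla B_nF\,d\mu=n\sum_j\E[b_j(\xi)\log(w_j/y_j)]$. Choose $C_0\geq0$ such
that $g_j(x):=b_j(x)+C_0x_j\geq0$ on $\Delta$ for all $j$. Replacing $b_j$ by $g_j$ adds
$nC_0\,\E\sum_jw_j\log(w_j/y_j)\geq0$. With $\log z\leq z-1$ we get
\[
\begin{split}
  \int b\cdot\nabla B_nF\,d\mu&\leq n\sum_j\E\Bigl[g_j(\xi)\,\frac{w_j-y_j}{y_j}\Bigr]\\
  &=n\sum_j\E\Bigl[g_j(\xi)\Bigl(\frac{\xi_j}{y_j}-1\Bigr)\Bigr]
   +n\sum_j\E\Bigl[\bigl(g_j(\xi)-g_j(y)\bigr)\frac{w_j-\xi_j}{y_j}\Bigr].
\end{split}
\]
In the last step we used that $w_j-\xi_j$ is orthogonal to functions of $N^{n-1}$. By
\eqref{eq:binomial}, $\E[\xi_j/y_j\mid\xi]\leq1+d/n$, so the first sum is at most $C$.
Given $N^{n-1}$, the variance of $\xi_j$ is at most its mean square distance from $y_j$.
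As $g_j$ is Lipschitz, the second sum is therefore at most
$Cn\sum_j\E[|\xi-y|^2/y_j]$. We have $\E[|\xi-y|^4\mid\xi]\leq Cn^{-2}$ and, by
\eqref{eq:binomial}, $\E[y_j^{-2}\mid\xi]\leq C\xi_j^{-2}$. The Cauchy-Schwarz
inequality now bounds the second sum by $CM(\mu)$.
\end{proof}

The first dissipation term in \eqref{eq:entropy} controls the coefficients of the
reversed process.

\begin{lem}\label{l:information}
In the setting of Theorem~\ref{thm:main}, $\int_0^T\cI(\mu_t)\,dt<\infty$.
\end{lem}
\begin{proof}
We claim that every probability measure $\mu$ on $\Delta^\circ$ satisfies
\begin{equation}\label{eq:lsc}
  \liminf_{n\to\infty}\sum_m\gamma_{n,m}\cK_{n,m}(\mu)\geq\tfrac12\cI(\mu).
\end{equation}
If $k_n$ has law $\mathrm{Bin}(n,r)$, the sum equals
\[
  c\binom n2\cK_{n,n-1}+\int\E\bigl[\cK_{n,n+1-k_n};\,k_n\geq2\bigr]\,\nu(dr).
\]
When $m/n\to1-r$, the pair $(I,(N^m+(n-m)e_I)/n)$ converges to $(I,J_{r,I}\xi)$, and
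$(I,N^n/n)$ converges to $(I,\xi)$. The relative entropy of the two limit laws is
$\cK_r(\mu)$. By lower semicontinuity and Fatou's lemma, the lower limit of the integral
is at least $\int\cK_r(\mu)\,\nu(dr)$.

For the first term, take $f_1,\dots,f_K\in C^2(\Delta)$. Apply the variational formula
for relative entropy to the function $(i,N)\mapsto n^{-1}f_i(N/n)$. This gives
\[
  n^2\cK_{n,n-1}\geq n\,\E\Bigl[f_I\Bigl(\frac{N^{n-1}+e_I}n\Bigr)
  -f_I\Bigl(\frac{N^n}n\Bigr)\Bigr]-\frac12\,\E f_I\Bigl(\frac{N^n}n\Bigr)^2-O(n^{-1}).
\]
Given $\xi$ and the first $n-1$ types, $N^n-N^{n-1}$ has mean $\xi$. So the right-hand
side tends to $\sum_i\int(D_if_i-\frac12f_i^2)\,d\mu^i$. If the supremum of this over
$f_1,\dots,f_K$ is finite, then the $a_i$ exist by the Riesz representation theorem, and
the supremum is $\frac12\sum_i\int a_i^2\,d\mu^i$. This proves \eqref{eq:lsc}.

Now drop the terms $H_n-H_m\geq0$ from \eqref{eq:entropy} and integrate over $[0,T]$.
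The difference $H_n(\mu_0)-H_n(\mu_T)$ vanishes in the stationary case and is at most
$H(\mu_0)$ otherwise. Fatou's lemma, \eqref{eq:lsc} and Lemma~\ref{l:boundary} finish
the proof.
\end{proof}

The second dissipation term produces densities.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\cN^n(\cdot)$ be the Markov chain with rates $(\gamma_{m,m'})$ started at $n$.
Suppose that \eqref{eq:logmoment} holds. By \eqref{eq:entropy}, the derivative of
$s\mapsto\E H_{\cN^n(s)}(\mu_{t-s})$ is at least $-CM(\mu_{t-s})$. Hence
\begin{equation}\label{eq:blocks}
  H_n(\mu_t)\leq\E H_{\cN^n(t)}(\mu_0)+C\int_0^tM(\mu_s)\,ds.
\end{equation}
Together with \eqref{eq:Hn} this proves (a).

For (b), Lemma~\ref{l:boundary} allows us to restart at time $t/2$ and so to assume
\eqref{eq:logmoment}. The chain $\cN^n(\cdot)$ has drift $-\psi$, where
\[
  \psi(z):=\frac c2z(z-1)+\int\bigl(zr-1+(1-r)^z\bigr)\,\nu(dr)
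\]
is convex and increasing on $[1,\infty)$. By \cite{Sc}, the coalescent comes down from
infinity if and only if $\sum_{m\geq2}1/\psi(m)<\infty$. Jensen's inequality gives
$\frac d{dt}\E\cN^n(t)\leq-\psi(\E\cN^n(t))$, and so
$\int_{\E\cN^n(t)}^\infty dz/\psi(z)\geq t$. Thus $\sup_n\E\cN^n(t)<\infty$ for $t>0$.
Now (b) follows from \eqref{eq:Hn} and \eqref{eq:blocks}.

For (c), note that every absolutely continuous law is a countable mixture of laws with
bounded densities. By (a), $P_t$ therefore preserves absolute continuity. Let $\pi$ be
stationary with absolutely continuous part $\pi_a$. Then $\pi_aP_t\leq\pi_a$, and
equality holds since the masses agree. So the singular part of $\pi$ is invariant too.
It thus suffices to rule out a stationary $\pi$ carried by a Lebesgue null set
$A\subset\Delta^\circ$.

For such a $\pi$, Lemma~\ref{l:information} gives a set $R\subset(0,1)$ of positive
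Lebesgue measure on which $\cK_r(\pi)<\infty$. For $r\in R$ and every $i$, the image of
$\pi$ under $J_{r,i}$ is then absolutely continuous with respect to $\pi$. By Fubini's
theorem there is an $x\in\Delta^\circ$ such that $J_{r_d,d}\cdots J_{r_1,1}x\in A$ for
almost every $(r_1,\dots,r_d)\in R^d$. But
$(r_1,\dots,r_d)\mapsto J_{r_d,d}\cdots J_{r_1,1}x$ is a diffeomorphism from $(0,1)^d$
onto the open simplex with vertices $x,e_1,\dots,e_d$. So $A$ is not a null set, a
contradiction.
\end{proof}

\section{The generator of the reversed process}\label{sec:generator}

We now check that $\Gt^\mu$ is well defined and dual to $G$. From this we deduce that
$\Xt(\cdot)$ solves the martingale problem. Put $\rb:=r/(1-r)$, so that
$J_{r,i}^{-1}x=x-\rb(e_i-x)$. The cancellation between the types is the identity
$\sum_ix_i(e_i-x)=0$.

\begin{lem}\label{l:duality}
Let $\cI(\mu)<\infty$. There is a function $\Theta$ with
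$\int\Theta\,d\mu\leq C(1+\cI(\mu))$ such that $|\Gt^\mu f|\leq\Theta\,\|f\|_{C^2}$ for
all $f\in C^2(\Delta)$. Moreover, for $f,g\in C^2(\Delta)$,
\begin{equation}\label{eq:duality}
  \int\bigl(G(fg)-f\,Gg\bigr)\,d\mu=-\int g\,\Gt^\mu f\,d\mu.
\end{equation}
\end{lem}
\begin{proof}
For $r\leq1/2$, Taylor's formula and $\sum_ix_iD_if=0$ bound the absolute value of the
integrand in \eqref{eq:Gt} by
\[
  C\|f\|_{C^2}\sum_ix_i\bigl(r\,|\varrho_i-1|+r^2\varrho_i\bigr).
\]
For $r>1/2$ the same bound is trivial. By Pinsker's inequality, the $\mu$-integral of
the sum is at most $r\sqrt{2\cK_r}+r^2\leq\cK_r+2r^2$. As $a_i\in L^2(\mu^i)$ if $c>0$,
the first claim follows.

We verify \eqref{eq:duality} term by term. The drift contributes
$\int g\,b\cdot\nabla f\,d\mu$ to each side. By \eqref{eq:rho}, jumps of size $r$
contribute
\[
  \sum_i\int g(J_{r,i}x)\bigl[f(J_{r,i}x)-f(x)\bigr]\mu^i(dx)
  =-\sum_i\int g(x)\bigl[f(J_{r,i}^{-1}x)-f(x)\bigr]\varrho_i(r,x)\,\mu^i(dx)
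\]
to each side. The diffusive part contributes
$c\sum_i\int(\frac12gD_i^{(2)}f+D_ifD_ig)\,d\mu^i$ to the left-hand side. We have
$D_i(gD_if)=D_igD_if+gD_i^{(2)}f-gD_if$. So \eqref{eq:rho} and $\sum_ix_iD_if=0$ give
\[
  \sum_i\int g\,a_iD_if\,d\mu^i=\sum_i\int\bigl(D_igD_if+gD_i^{(2)}f\bigr)\,d\mu^i,
\]
and the contribution to the right-hand side is the same.
\end{proof}

\begin{lem}\label{l:martingale}
In the setting of Theorem~\ref{thm:main}, the process
$f(\Xt(t))-\int_0^t\Gt_sf(\Xt(s))\,ds$ is a martingale for every $f\in C^2(\Delta)$.
\end{lem}
\begin{proof}
The process is integrable by Lemmas~\ref{l:information} and \ref{l:duality}. Let
$0\leq s<t\leq T$, let $g$ be Lipschitz, and take $g^n$ from Lemma~\ref{l:forward}.
Differentiate $\tau\mapsto\int fg^n_{t-\tau}\,d\mu_\tau$, and use
Lemma~\ref{l:forward}(b) and \eqref{eq:duality}. This gives
\[
  \int fg_0^n\,d\mu_t-\int fg^n_{t-s}\,d\mu_s
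  =-\int_s^t\!\!\int g^n_{t-\tau}\,\Gt^{\mu_\tau}f\,d\mu_\tau\,d\tau+o(1).
\]
Letting $n\to\infty$, we obtain
\[
  \E\Bigl[\Bigl(f(X(s))-f(X(t))-\int_s^t\Gt^{\mu_\tau}f(X(\tau))\,d\tau\Bigr)
  g(X(t))\Bigr]=0.
\]
By the Markov property, the expression in round brackets has conditional mean zero given
$(X(\tau)\colon\tau\geq t)$. As $X(\cdot)$ has no fixed jump times, this is the claim.
\end{proof}

\section{The backward martingale problem}\label{sec:unique}

Uniqueness will follow from an $L^2$ estimate for the Kolmogorov equation of $\Gt$,
which we prove by smoothing at a scale $\eps$. Put
\[
  L(t):=\Lambda([0,t]),\qquad
  \Phi(\eps):=\int\min\Bigl(1,\frac\eps r\Bigr)\Lambda(dr)
  =\eps\int_\eps^\infty\frac{L(t)}{t^2}\,dt.
\]
The smoothing error will be of order $\Phi(\eps)$ times the norm of a gradient. The
dissipation will control $L(\eps^{3/2})+\eps^2$ times the square of this norm. The next
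lemma provides scales at which this is enough.

\begin{lem}\label{l:scales}
Every finite measure $\Lambda$ on $[0,1)$ satisfies
\[
  \liminf_{\eps\to0}\frac{\Phi(\eps)^2}{L(\eps^{3/2})+\eps^2}<\infty.
\]
\end{lem}
\begin{proof}
Suppose not. Then $\Phi(\eps)/\eps\to\infty$, and $L(t)=o(\Phi(t^{2/3})^2)$ as $t\to0$.
In particular $L(t)\to0$. Since $\Phi(\eps)\leq L(\eps^{9/10})+C\eps^{1/10}$, there is a
$t_0\in(0,1)$ with $L(t_0)<1$ and
\[
  L(t)\leq\tfrac14\bigl(L(t^{3/5})+t^{1/15}\bigr)^2\qquad\text{for all }t\leq t_0.
\]
Choose $\beta\in(0,1/9]$ so small that $L(t)\leq t^\beta$ on $[t_0^{5/3},t_0]$. If this
bound holds at $t^{3/5}\leq t_0$, then $L(t)\leq t^{6\beta/5}\leq t^\beta$. By induction
it holds on $(0,t_0]$.

Next, if $L(t)=O(t^\beta)$ for some $\beta\in(0,1)$, then $\Phi(\eps)=O(\eps^\beta)$,
and so $L(t)=O(t^{4\beta/3})$. After finitely many such steps we reach
$L(t)=O(t^\beta)$ for some $\beta>1$. Then $\Phi(\eps)=O(\eps)$, a contradiction.
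\end{proof}

\begin{lem}\label{l:contraction}
In the setting of Theorem~\ref{thm:main}, let $0\leq t_1<t_2\leq T$. Let $u_t(x)$ be
bounded and measurable, and suppose that
\begin{equation}\label{eq:FP}
  \int fu_t\,d\mut_t-\int fu_{t_1}\,d\mut_{t_1}
  =\int_{t_1}^t\!\int u_s\,\Gt_sf\,d\mut_s\,ds
\end{equation}
for all $t\in[t_1,t_2]$ and $f\in C^2(\Delta)$. Then
$\int u_{t_2}^2\,d\mut_{t_2}\leq\int u_{t_1}^2\,d\mut_{t_1}$.
\end{lem}
\begin{proof}
We may assume $|u|\leq1$. Let $\eps\in(0,1/2)$. Constants below do not depend on $\eps$
or $r$.

\emph{Step 1: smoothing.} Let $W$ be a random vector in $V$ with density $\varphi(w)$
proportional to $(1+|w|^2)^{-d-4}$. Then $\E|W|^6<\infty$ and
$|\nabla^k\varphi|\leq C\varphi$ for $k\leq3$. Moreover,
\begin{equation}\label{eq:shift}
  \text{the density of }\alpha W+\beta\text{ is at most }C\varphi
  \quad\text{for all }\alpha\in[1,2]\text{ and }\beta\in V\text{ with }|\beta|\leq3.
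\end{equation}
Let $\varphi_\eps$ be the density of $\eps W$. For $z$ in the affine hull of $\Delta$
put
\[
  p_t(z):=\int\varphi_\eps(z-x)\,\mut_t(dx),\qquad
  U_t(z):=\frac1{p_t(z)}\int\varphi_\eps(z-x)u_t(x)\,\mut_t(dx).
\]
Then $|U_t|\leq1$ and $|\nabla^kU_t|\leq C\eps^{-k}$ for $k\leq3$.

Let $\tau$ be uniform on $[t_1,t_2]$. Given $\tau$, let $\xi$ have law $\mut_\tau$. Take
$W$ independent of $(\tau,\xi)$ and put $Z:=\xi+\eps W$. We omit the time index $\tau$,
and write $\varrho_i$ for $\varrho_i(r,\xi)$ and $a_i$ for $a_i(\xi)$. The variable
$v:=u(\xi)-U(Z)$ satisfies
\begin{equation}\label{eq:orthogonal}
  \E[v\mid\tau,Z]=0.
\end{equation}
At each fixed time $t$, $U_t(Z)$ is the best mean square predictor of $u_t(\xi)$ from
$Z$. Approximating $u_t$ in $L^2(\mut_t)$ by continuous functions shows that
$U_t(Z)\to u_t(\xi)$ in $L^2$ as $\eps\to0$. Hence $v\to0$ in $L^2$, and
$\int U_t^2p_t\,dz\to\int u_t^2\,d\mut_t$ for each $t$. Since
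$\eps\nabla U(Z)=\E[v\,\nabla\log\varphi(W)\mid\tau,Z]$, we also have
$\eps\nabla U(Z)\to0$ in $L^2$. Put
\[
  \omega:=\bigl(|v|+\eps|\nabla U(Z)|\bigr)(1+|W|)^3,\qquad
  \eta^2:=\E\bigl[\omega^2/\underline\xi\,\bigr],\qquad
  \cD^2:=\E\bigl[\,\underline\xi\,|\nabla U(Z)|^2\bigr].
\]
By Lemma~\ref{l:boundary}, $\E[1/\underline\xi]<\infty$. So $\eta\to0$ by dominated
convergence.

By Lemma~\ref{l:martingale}, equation \eqref{eq:FP} also holds for $u\equiv1$. Hence
$p_t(z)$ and $U_t(z)p_t(z)$ are absolutely continuous in $t$, and
$\partial_t(U^2p)=2U\partial_t(Up)-U^2\partial_tp$. We integrate this over $t$ and $z$.
Lemmas~\ref{l:information} and \ref{l:duality} justify the use of Fubini's theorem. With
the random test function $f(x):=U(x+\eps W)$ the result is
\begin{equation}\label{eq:energy}
  \frac1{t_2-t_1}\Bigl[\int U_t^2p_t\,dz\Bigr]_{t_1}^{t_2}
  =\E\bigl[2u\,\Gt f(\xi)-\Gt(f^2)(\xi)\bigr]=2\,\E\bigl[v\,\Gt f(\xi)\bigr]-\cE.
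\end{equation}
Here, with $\delta_i:=U(Z-\rb(e_i-\xi))-U(Z)$,
\[
  \cE:=c\sum_i\E\bigl[\xi_i\,(D_if(\xi))^2\bigr]
  +\int\sum_i\E\bigl[\xi_i\varrho_i\delta_i^2\bigr]\,\nu(dr).
\]
Put $S:=(1+\cE)^{1/2}$. We will show that $|\E[v\,\Gt f(\xi)]|=o(1)\,S$ along a sequence
$\eps\to0$. Along this sequence the right-hand side of \eqref{eq:energy} has upper limit
at most $0$, which proves the lemma.

\emph{Step 2: the dissipation.} Put
\[
  Q(r)^2:=\sum_i\E\Bigl[\xi_i\Bigl((1+\varrho_i)\delta_i^2
  +\bigl(\sqrt{\varrho_i}-1\bigr)^2\Bigr)\Bigr].
\]
The squared Hellinger distance $\sum_i\int(\sqrt{\varrho_i}-1)^2d\mu^i$ is at most
$\cK_r(\mu)$. Also $1\leq2\varrho_i+2(\sqrt{\varrho_i}-1)^2$ and $|\delta_i|\leq2$. So
Lemma~\ref{l:information} gives
\begin{equation}\label{eq:Q}
  \int Q(r)^2\,\nu(dr)\leq CS^2.
\end{equation}
For $x\in\Delta$ and $z\in V$ we have
$\sum_ix_i((e_i-x)\cdot z)^2\geq\underline x\sum_i(z_i-x\cdot z)^2\geq\underline x\,|z|^2$.
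In particular $c\cD^2\leq S^2$. Now let $0<r\leq\eps^{3/2}$ and $\zeta:=\rb(e_i-\xi)$.
By Taylor's formula,
\[
  -\zeta\cdot\nabla U(Z)=\tfrac32\bigl[U(Z-\zeta)-U(Z)\bigr]
  -\tfrac12\bigl[U(Z-2\zeta)-U(Z-\zeta)\bigr]+O(r^3\eps^{-3}).
\]
The first bracket is $\delta_i$. The second is $\delta_i$ with $W$ replaced by
$W-\zeta/\eps$. The error term is $O(r)$. Square this identity, multiply by $\xi_i$, sum
over $i$ and take expectations. By \eqref{eq:shift} we obtain
$r^2\cD^2\leq C(Q(r)^2+r^2)$. Integrating against $\nu$ over $(0,\eps^{3/2}]$, and using
$c\cD^2\leq S^2$ and $\cD\leq C/\eps$, we get
\begin{equation}\label{eq:D}
  \bigl(L(\eps^{3/2})+\eps^2\bigr)\,\cD^2\leq CS^2.
\end{equation}

\emph{Step 3: the drift and the rough coefficients.} Extend $b$ to a bounded Lipschitz
function on the affine hull of $\Delta$. By \eqref{eq:orthogonal},
\[
  \bigl|\E[v\,b(\xi)\cdot\nabla U(Z)]\bigr|
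  =\bigl|\E[v\,(b(\xi)-b(Z))\cdot\nabla U(Z)]\bigr|\leq C\,\E\bigl[|v||W|\bigr]\to0.
\]
By the Cauchy-Schwarz inequality and \eqref{eq:Q},
\[
\begin{split}
  c\sum_i\E\bigl|v\,\xi_ia_iD_if(\xi)\bigr|
  &+\int\sum_i\E\bigl|v\,\xi_i(\varrho_i-1)\delta_i\bigr|\,\nu(dr)\\
  &\leq CS\,\Bigl(\E\Bigl[v^2\sum_i\xi_i\Bigl(ca_i^2
   +\int(\sqrt{\varrho_i}-1)^2\,\nu(dr)\Bigr)\Bigr]\Bigr)^{1/2}.
\end{split}
\]
This is $o(1)S$ by Lemma~\ref{l:information} and dominated convergence. Put
$R(r):=\E[v\sum_i\xi_i\delta_i]$. Then
$r^{-2}R(r)\to\frac12\E[v\sum_i\xi_iD_i^{(2)}f(\xi)]$ as $r\to0$. For $r>1/2$ we use
$|R(r)|\leq2\E|v|\to0$. Altogether,
\begin{equation}\label{eq:reduction}
  \E\bigl[v\,\Gt f(\xi)\bigr]
  =c\lim_{r\to0}\frac{R(r)}{r^2}+\int_{(0,1/2]}R(r)\,\nu(dr)+o(1)S.
\end{equation}
From now on $r\leq1/2$, so that $\rb\leq2r\leq1$. By \eqref{eq:orthogonal}, $R(r)$ does
not change if we subtract $\sum_iZ_i[U(Z-\rb(e_i-Z))-U(Z)]$ from $\sum_i\xi_i\delta_i$.
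As $Z-\xi=\eps W$, this gives
\begin{equation}\label{eq:R}
  R(r)=-\eps\sum_i\E\bigl[vW_i\delta_i\bigr]
  -\rb\eps\sum_i\int_0^1\E\bigl[vZ_i\,W\cdot\nabla U(Z^{i,\theta})\bigr]\,d\theta,
\end{equation}
where
\[
  Z^{i,\theta}:=Z-\rb(e_i-\xi)+\theta\rb\eps W=J_{r,i}^{-1}\xi+\eps(1+\theta\rb)W.
\]

\emph{Step 4: jumps larger than $\eps$.} We claim that
\begin{equation}\label{eq:large}
  |R(r)|\leq C\eta\bigl(r\eps\cD+r^2+rQ(r)\bigr)\qquad\text{for }\eps<r\leq1/2.
\end{equation}
By the Cauchy-Schwarz inequality, the first sum in \eqref{eq:R} contributes at most
$C\eps\eta Q(r)$. In the second sum we use
\[
  |Z_i|\leq\bigl(2r+\eps|W|\bigr)+\xi_i\bigl|\sqrt{\varrho_i}-1\bigr|
  +\xi_i\sqrt{\varrho_i}\,\1_{\{\xi_i\geq2r\}}.
\]
Since $\eps|\nabla U|\leq C$, the first two of these three terms contribute at most
$Cr^2\eta$ and $Cr\eta Q(r)$. If $\xi_i\geq2r$, then $\xi':=J_{r,i}^{-1}\xi$ satisfies
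$\underline{\xi'}\geq\underline\xi/2$. So, for each $\theta$, the third term contributes
at most
\[
  Cr\eps\eta\,\Bigl(\E\Bigl[\xi_i\varrho_i\,\underline{\xi'}\,
  \bigl|\nabla U\bigl(\xi'+\eps(1+\theta\rb)W\bigr)\bigr|^2\Bigr]\Bigr)^{1/2}.
\]
By \eqref{eq:rho}, the expectation equals
$\E[\xi_i\,\underline\xi\,|\nabla U(\xi+\eps(1+\theta\rb)W)|^2]$. By \eqref{eq:shift}
this is at most $C\cD^2$, which proves \eqref{eq:large}.

\emph{Step 5: jumps smaller than $\eps$.} We claim that
\begin{equation}\label{eq:small}
  |R(r)|\leq Cr^2\eta\cD\qquad\text{for }0<r\leq\eps.
\end{equation}
Writing $\delta_i$ as the integral of a gradient turns \eqref{eq:R} into
\[
  R(r)=\rb\eps\sum_i\int_0^1\E\Bigl[v\Bigl(W_i(e_i-\xi)\cdot
  \nabla U\bigl(Z-\theta\rb(e_i-\xi)\bigr)-Z_iW\cdot\nabla U(Z^{i,\theta})\Bigr)\Bigr]d\theta.
\]
We have $\sum_iW_i(e_i-\xi)=W=\sum_iZ_iW$. So we may subtract $\nabla U(Z)$ from both
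gradients and write each difference as an integral of second derivatives. Fix
orthonormal coordinates on $V$. Then $\rb^{-2}R(r)$ is a sum of a bounded number of
averages of terms
\[
  \E\Bigl[v\,g(W)\,\eps\,\partial_k\partial_lU\bigl(\xi+\eps(\alpha W+\beta)\bigr)\Bigr].
\]
Here $\alpha\in[1,2]$ is constant, $\beta$ is a function of $\xi$ with
$|\beta|\leq\sqrt2\,\rb/\eps\leq3$, and $g$ is a polynomial of degree at most $3$ whose
coefficients are bounded functions of $\xi$. Given $(\tau,\xi)$, integrate by parts in
the $k$-th coordinate of $W$. The term becomes
\[
  -\frac1\alpha\,\E\Bigl[\frac{\partial_k(vg\varphi)}{\varphi}(W)\;
  \partial_lU\bigl(\xi+\eps(\alpha W+\beta)\bigr)\Bigr].
\]
The gradient of $v$ with respect to $W$ is $-\eps\nabla U(Z)$, so the first factor is
bounded by $C\omega$. The Cauchy-Schwarz inequality and \eqref{eq:shift} bound the term
by $C\eta\cD$. This proves \eqref{eq:small}.

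Finally, insert \eqref{eq:large} and \eqref{eq:small} into \eqref{eq:reduction}. By
\eqref{eq:Q} we have $\int rQ(r)\,\nu(dr)\leq CS$, and so
\[
  \bigl|\E[v\,\Gt f(\xi)]\bigr|\leq C\eta\,\Phi(\eps)\cD+o(1)S.
\]
By Lemma~\ref{l:scales} and \eqref{eq:D}, $\Phi(\eps)\cD\leq CS$ along a sequence
$\eps\to0$. Since $\eta\to0$, this is the bound required in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (b) are Lemmas~\ref{l:information} and \ref{l:martingale}.

For (c), let $Y'(\cdot)$ have the law of $\Xt(\cdot)$ under $u(\Xt(0))\,d\P$. It solves
the martingale problem, has dominated marginals, and has the same initial law as
$Y(\cdot)$. Suppose that $Y$ and $Y'$ have the same joint law at times
$0=t_0<\dots<t_k$. For bounded measurable $\Psi$ and $t\geq t_k$, consider the signed
measure
\[
  f\mapsto\E\bigl[\Psi(Y(t_0),\dots,Y(t_k))f(Y(t))\bigr]
  -\E\bigl[\Psi(Y'(t_0),\dots,Y'(t_k))f(Y'(t))\bigr].
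\]
It has a bounded, jointly measurable density with respect to $\mut_t$. This density
solves \eqref{eq:FP} and vanishes at time $t_k$. By Lemma~\ref{l:contraction} it
vanishes at all later times. By induction on $k$, all finite-dimensional distributions
agree.

For (d), define $\tilde P_tf(x):=\E[f(X(0))\mid X(t)=x]$. This is a strongly continuous
contraction semigroup on $L^1(\pi)$. By (b), its generator extends
$(\Gt^\pi,C^2(\Delta))$. Suppose that $u\in L^\infty(\pi)$ satisfies
$\int u\,(f-\Gt^\pi f)\,d\pi=0$ for all $f\in C^2(\Delta)$. Then $u_t:=e^tu$ solves
\eqref{eq:FP}, and Lemma~\ref{l:contraction} forces $u=0$. So $(1-\Gt^\pi)C^2(\Delta)$
is dense in $L^1(\pi)$, and $C^2(\Delta)$ is a core \cite[Proposition 1.3.1]{EK}.
\end{proof}

\section{The structured coalescent}\label{sec:coalescent}

Given the history of the population, the genealogy is a Markov chain on the finite set
of typed partitions of $\{1,\dots,\ell\}$. We show that its cumulative intensities
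converge. Let $\mathsf C_i$ be the rate matrix under which each pair of type $i$ blocks
merges at rate $1$. Let $\mathsf M_{ji}$ be the rate matrix under which each type $j$
block turns into type $i$ at rate $1$. Let $\mathsf P_i(y)$ be the stochastic matrix
which marks each type $i$ block with probability $y$ and merges the marked blocks. Put
\begin{equation}\label{eq:A}
  A(t):=\int_0^t\Bigl(\sum_i\frac{c}{\Xt_i(s)}\mathsf C_i
  +\sum_{i\neq j}q_{ij}\frac{\Xt_i(s)}{\Xt_j(s)}\mathsf M_{ji}\Bigr)ds
  +\sum_{s\leq t}\Bigl(\mathsf P_{i_s}\Bigl(\frac{r_s}{\Xt_{i_s}(s-)}\Bigr)-\Id\Bigr),
\end{equation}
where the last sum runs over the jumps $\Xt(s)=J_{r_s,i_s}^{-1}\Xt(s-)$. By
Lemma~\ref{l:boundary} the path stays in a compact subset of $\Delta^\circ$. Each jump
therefore determines $(r_s,i_s)$, since $i_s$ is the only coordinate that decreases.
Moreover $\sum_sr_s^2<\infty$, because $X(\cdot)$ has finite quadratic variation. As
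$\mathsf P_i(y)-\Id=O(y^2)$, the function $A$ has finite variation. The precise meaning
of rules (i)--(iii) is that, given $\Xt(\cdot)$, the transition matrix of $\Pi(\cdot)$
from $s$ to $t$ is the product integral $\prod_{(s,t]}(\Id+dA)$. We will use that
product integrals depend continuously on $A$ in the supremum norm, as long as the total
variation of $A$ stays bounded \cite{GJ}.

\begin{proof}[Proof of Theorem~\ref{thm:coalescent}]
Let the \emph{record} of the Moran model consist of the path $X^n(\cdot)$ and, for each
event, its time, its kind, its size and the type of the parent (or the two types in a
mutation). After each event, permute the labels uniformly within each type. This changes
the law of neither the record nor the genealogy. The later evolution does not depend on
which individuals of a given type took part in the event. So, given the record and
everything that happens later, the family produced by the event (or the mutant) is a
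uniform subset of the individuals of its type.

Hence, given the record, $\Pi^n(\cdot)$ is a Markov chain with one step per event. Let
$x$ be the frequency vector just after an event in forward time. The following
expressions hold uniformly for $x$ in compact subsets of $\Delta^\circ$. For a neutral
event of size $k$ with parent of type $i$, the transition matrix is
\begin{equation}\label{eq:matrix}
  \mathsf P_i\Bigl(\frac k{nx_i}\Bigr)+O(n^{-1}),\qquad\text{and also}\qquad
  \Id+\frac{k(k-1)}{n(n-1)}\,\frac{\mathsf C_i+O(k/n)}{x_i^2}.
\end{equation}
For a mutation from $i$ to $j$ it is $\Id+\mathsf M_{ji}/(nx_j)$. For a selective birth
it is $\Id+O(n^{-2})$. Let $A^n(t)$ be the sum of these matrices, each minus $\Id$, over
the events up to backward time $t$. The conditional transition matrices of
$\Pi^n(\cdot)$ are the product integrals of $A^n$.

By Lemma~\ref{l:forward} and Skorokhod's representation theorem, we may assume that
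there are time changes $\theta_n$, converging uniformly to the identity, such that
$\Xt^n\circ\theta_n\to\Xt$ uniformly, almost surely. By Lemma~\ref{l:boundary}, the
paths then eventually lie in a random compact subset of $\Delta^\circ$. We claim that
$A^n\circ\theta_n\to A$ uniformly in probability, and that the total variations are
tight.

The number of selective births is $O(n)$ in probability, so their contribution
vanishes. Consider the number of mutations from $i$ to $j$ up to forward time $t$,
divided by $n$. It differs from $q_{ij}\int_0^tX^n_i(s)\,ds$ by a martingale of variance
$O(n^{-1})$. So the mutations give the terms with $\mathsf M_{ji}$ in \eqref{eq:A}.

Now fix $\delta>0$. By \eqref{eq:pairs}, neutral events with $k>\delta n$ occur at a
bounded rate. By the law of large numbers for sampling without replacement, such an
event moves the frequencies from $x$ to $J_{k/n,i}x+o(1)$ in probability. Every other
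event moves them by at most $2\delta$ when $n$ is large. Both statements hold for every
$\delta$. Take $\delta$ outside the countable set of values that are atoms of $\Lambda$
or that occur as some $r_s$ with positive probability. It follows that, with probability
tending to $1$, $\theta_n$ matches the events with $k>\delta n$ one-to-one with the
jumps with $r_s>\delta$, in such a way that $i=i_s$ and $k/n\to r_s$. By the first
expression in \eqref{eq:matrix}, their contribution converges to the corresponding part
of the last sum in \eqref{eq:A}.

It remains to treat the neutral events with $k\leq\delta n$. Sum $k(k-1)/(n(n-1))$ over
those of them that occur up to forward time $t$ and have a parent of type $i$. By
\eqref{eq:pairs}, this increasing process has compensator
\[
  \int\P\bigl(2+\mathrm{Bin}(n-2,r)\leq\delta n\bigr)\Lambda(dr)\int_0^tX_i^n(s)\,ds
  \longrightarrow L(\delta)\int_0^tX_i(s)\,ds.
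\]
Its martingale part has variance at most $C\delta^2$. Let $\delta=\delta_n$ tend to $0$
so slowly that the errors in this limit and in the previous paragraph still vanish. Then
the large events give the whole last sum in \eqref{eq:A}, and the increasing process
converges uniformly to $c\int_0^tX_i(s)\,ds$. By the second expression in
\eqref{eq:matrix}, the small events give the terms with $\mathsf C_i$. That expression
and \eqref{eq:pairs}, together with the count of mutations, also show that the total
variations are tight. This proves the claim.

Almost surely, $A$ is continuous at $t_1,\dots,t_k$. So the conditional transition
matrices of $\Pi^n(\cdot)$ between the times $0,t_1,\dots,t_k$ converge in probability
to those of $\Pi(\cdot)$. The conditional law of $\Pi^n(0)$ converges to that of
$\Pi(0)$. The theorem follows by bounded convergence.
\end{proof}

\end{document}
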